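\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RM}{\operatorname{RM}}

\begin{document}

\title{Transversal $T$ gates at optimal rate and polynomial distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For every $R<\tfrac13$ we construct an explicit family of qubit CSS codes with a transversal $T$ gate, rate at least $R$, and minimum distance at least $n^{(1-3R)^2/729}$, where $n$ is the length. No Clifford correction is needed, and the constant $\tfrac13$ is best possible. The best previous distance for rates close to $\tfrac13$ was $2^{O(\sqrt{\log n})}$. The main ingredient is a family of binary cyclic codes of length $N$ and rate $\tfrac12-O(\sqrt\delta)$ whose Schur squares have minimum distance larger than $N^\delta$.
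\end{abstract}

\section{Introduction}
\label{sec_introduction}

A quantum code is said to have a transversal $T$ gate if applying $T=\operatorname{diag}(1,e^{i\pi/4})$ to every physical qubit applies $T$ to every logical qubit. CSS codes with this property, and the more general triorthogonal codes, for which a Clifford correction is allowed, are the standard tool of magic state distillation \cite{BravyiHaah,BravyiKitaev}. An $[[n,k,d]]$ code turns $n$ noisy $T$ states into $k$ states whose error is suppressed to order $d$. So, one wants to know how large the distance can be for a given rate $k/n$. Bravyi and Haah \cite{BravyiHaah} obtained rates approaching $\tfrac13$ with $d=2$. Growing distance at vanishing rate was achieved e.g.\ in \cite{HastingsHaah}. The first codes with constant rate and growing distance are due to Wills \cite[Theorem 2]{Wills}: for each $R<\tfrac13$ his codes have rate $R+o(1)$ and distance $2^{(c_R+o(1))\sqrt{\log_2 n}}$ for some $c_R>0$. Shortly afterwards San-Jos\'e \cite{SanJose} constructed asymptotically good families from algebraic geometry codes, see also \cite{LinWuCheng,Meiburg} for addressable gates and \cite{WillsHsiehYamasaki} for distillation with constant overhead. His reduction to the binary alphabet loses a constant factor in the rate. We are not aware of any family with rate close to $\tfrac13$ and a larger distance than that of Wills. In particular, it was open which rates are compatible with a distance that grows like a power of $n$.

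Here we show that these are all rates below $\tfrac13$, see Theorem~\ref{main_thm}. The published upper bounds on the rate that we know of give $\tfrac12$ \cite{NezamiHaah,Prakash}. To show that our rates cannot be improved we include a short proof of $n\ge 3k$, see Proposition~\ref{prop_upper_bound}. It is independent of the construction, which is the contribution of this paper. We only consider CSS codes; outside the class of stabilizer codes larger rates are possible \cite{Addressable}.

The problem reduces to finding binary linear codes of rate close to $\tfrac12$ whose Schur square has a large minimum distance. Codes with good squares were constructed at a small rate in \cite{Randriambololona}, and squares of cyclic codes were studied via sumsets and the BCH bound in \cite{Cascudo}. Reed--Muller codes of length $N=2^m$ and degree $\tfrac m2-c\sqrt m$ have rate close to $\tfrac12$ for small $c$, but their squares only have distance $2^{O(\sqrt m)}$. This is also the scale of the distance in \cite{Wills}. The reason is that a check of degree $b$ can change the degree of a monomial by $b$, while the degrees are concentrated in a range of width $\sqrt m$. We use BCH checks instead. For distance $2^b$ they essentially change just $b$ \emph{consecutive} binary digits of an exponent. We replace the degree by a statistic that changes by $O(1)$ under such a modification and has a spread of order $\sqrt{m/b}$, so that $b$ can be proportional to $m$. The statistic counts labelled markers, a device known from symbolic dynamics \cite{KeaneSmorodinsky,Krieger}. Cutting it slightly above its mean is reminiscent of Ruzsa's niveau sets \cite{Ruzsa}.

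Section~\ref{sec_preliminaries} contains notation, some standard facts, and the upper bound. The cyclic codes are constructed in Section~\ref{sec_cyclic}, see Theorem~\ref{thm_squares}. In Section~\ref{sec_main} we turn them into quantum codes, prove Theorem~\ref{main_thm}, and state the consequence for distillation in Corollary~\ref{cor_distillation}.

\section{Preliminaries}
\label{sec_preliminaries}

We treat classical codes in Subsection~\ref{subsec_codes}, their description by multisets of linear forms in Subsection~\ref{subsec_multisets}, and quantum codes in Subsection~\ref{subsec_quantum}. The first three lemmas are standard, and we add the short proofs in the form we need them.

\subsection{Binary codes and Schur products}
\label{subsec_codes}

All classical codes are linear and, unless stated otherwise, binary, see e.g.\ \cite{MacWilliamsSloane}. We write $\wt(c)$ for the Hamming weight, $d(C)$ for the minimum distance, $C^\perp$ for the dual code, and $\one$ for the all-one vector. For a set $I$ of coordinates $c|_I$ is the restriction of $c$ to $I$ and $\wt_I(c):=\wt(c|_I)$. The componentwise product of $c$ and $c'$ is denoted by $c\star c'$. The \emph{Schur square} $C\star C$ is the span of all $c\star c'$ with $c,c'\in C$. By inclusion-exclusion we have
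\begin{equation}
  \label{eq_weight_expansion}
  \wt(c_1+\dots+c_t)\equiv\sum_i\wt(c_i)-2\sum_{i<j}\wt(c_i\star c_j)+4\sum_{i<j<l}\wt(c_i\star c_j\star c_l)\pmod 8,
\end{equation}
with equality of integers if $t\le 3$. A code is \emph{doubly-even} or \emph{triply-even} if all weights are divisible by $4$ or $8$, respectively. By (\ref{eq_weight_expansion}) the product of any three, not necessarily distinct, words of a triply-even code has even weight. In particular, such a code is self-orthogonal. We also use the classical fact that the doubly-even words of a self-orthogonal code form a subcode of codimension at most one, see e.g.\ \cite[Proposition 1]{Kurz}.

The Reed--Muller code $\RM(t,\mu)$ consists of the evaluations of all polynomials of degree at most $t$ on $\F_2^\mu$. For $t<\mu$ its dual has minimum distance $2^{t+1}$.

\begin{lemma}
  \label{lemma_RM}
  Let $t\ge 1$. For $P\in\RM(t,3t+1)$ denote by $P^*$ the restriction of $P$ to the non-zero points.
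  \begin{itemize}[noitemsep]
    \item[(1)] We have $\wt(P^*)\equiv -P(0)\pmod 8$, where $P(0)\in\{0,1\}$ is read as an integer.
    \item[(2)] If $e$ is orthogonal to all $P^*$ with $P(0)=0$ and $\wt(e)<2^{t+1}-1$, then $e=0$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Products of one, two, and three monomials of degree at most $t$ have weights divisible by $2^{2t+1}$, $2^{t+1}$, and $2$, respectively. By (\ref{eq_weight_expansion}) the code $\RM(t,3t+1)$ is triply-even, which gives (1). For (2) we extend $e$ by a parity bit at the point $0$. The resulting vector is orthogonal to $\RM(t,3t+1)$ and has weight less than $2^{t+1}$, so it is zero.
\end{proof}

\subsection{Multisets of linear forms}
\label{subsec_multisets}

If a code is given as the image of a linear map on an $\F_2$-vector space $V$, then its coordinates form a multiset $\cM$ of linear forms on $V$. The word belonging to $v\in V$ has weight $\wt_{\cM}(v):=\sum_{\varphi\in\cM}[\varphi(v)]$, where $[x]$ is the bit $x$ read as an integer. The following reduction is familiar from the synthesis of circuits with few $T$ gates, cf.\ \cite{AmyMosca}.

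\begin{lemma}
  \label{lemma_reduction}
  Let $V_0\le V$ be a subspace of codimension $s$ such that $\wt_{\cM}(v+v_0)\equiv\wt_{\cM}(v)\pmod 8$ for all $v\in V$ and $v_0\in V_0$. Then there is a multiset $\cM'$ of at most $7s^3$ linear forms with $\wt_{\cM'}(v)\equiv\wt_{\cM}(v)\pmod 8$ for all $v\in V$.
\end{lemma}
\begin{proof}
  Choose a basis $v_1,\dots,v_s$ of a complement of $V_0$ and write $v\equiv\sum_i x_iv_i\pmod{V_0}$, so that the $x_i$ are linear forms on $V$. We have $\wt_{\cM}(v)\equiv\wt_{\cM}(\sum_i x_iv_i)\pmod 8$. By (\ref{eq_weight_expansion}) this is congruent to an integer combination of the functions $[x_i]$, $2[x_i][x_j]$, and $4[x_i][x_j][x_l]$. Now
  \begin{align*}
    2[x_i][x_j]&=[x_i]+[x_j]-[x_i+x_j],\\
    4[x_i][x_j][x_l]&=[x_i]+[x_j]+[x_l]-[x_i+x_j]-[x_i+x_l]-[x_j+x_l]+[x_i+x_j+x_l].
  \end{align*}
  So, at most $s+\binom s2+\binom s3\le s^3$ different forms are needed. Their coefficients can be reduced to multiplicities in $\{0,\dots,7\}$.
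\end{proof}

\subsection{Codes with a transversal $T$ gate}
\label{subsec_quantum}

For $C_0\subseteq C_1\subseteq\F_2^n$ the CSS code $\operatorname{CSS}(C_1,C_0)$ is spanned by the states $\sum_{c\in c_1+C_0}|c\rangle$ with $c_1\in C_1$. It encodes $k=\dim C_1-\dim C_0$ qubits, and its distance is the smallest weight of a vector in $C_1\setminus C_0$ or in $C_0^\perp\setminus C_1^\perp$. We speak of an $[[n,k,d]]$ code if the distance is at least $d$. We use the usual puncturing construction, see e.g.\ \cite{HastingsHaah,Wills}.

\begin{lemma}
  \label{lemma_puncturing}
  Let $C\subseteq\F_2^k\times\F_2^n$ be a triply-even code whose projection to $\F_2^k$ is onto. Let $C_1$ be its projection to $\F_2^n$ and $C_0:=\{c:(0\,|\,c)\in C\}$. Then $\operatorname{CSS}(C_1,C_0)$ is an $[[n,k,d(C_0^\perp)]]$ code, and $T^{\otimes n}$ acts on it as the logical gate $T^{\otimes k}$, up to a global phase.
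\end{lemma}
\begin{proof}
  Since $C$ is self-orthogonal, we have $\langle c,c'\rangle=\langle u,u'\rangle$ for all $(u\,|\,c),(u'\,|\,c')\in C$. As $u'$ is arbitrary, $c$ determines $u$, so that $C_1/C_0\cong\F_2^k$. The same identity shows $C_1\setminus C_0\subseteq C_0^\perp\setminus C_1^\perp$. So, the distance is the smallest weight in $C_0^\perp\setminus C_1^\perp$, which is at least $d(C_0^\perp)$. Give the logical label $u+\one$ to the coset $\{c:(u\,|\,c)\in C\}$. The gate $T^{\otimes n}$ multiplies $|c\rangle$ by $e^{i\pi\wt(c)/4}$, and $\wt(c)\equiv-\wt(u)=\wt(u+\one)-k\pmod 8$.
\end{proof}

A binary matrix is \emph{triorthogonal} if the product of any two distinct rows and of any three distinct rows has even weight \cite{BravyiHaah}. The associated triorthogonal code is $\operatorname{CSS}(C_1,C_0)$, where $C_1$ is spanned by all rows and $C_0$ by the rows of even weight, and $k$ is the number of rows of odd weight. The codes of Lemma~\ref{lemma_puncturing} are triorthogonal, as one sees by writing a generator matrix of $C$ in the form $\left(\begin{smallmatrix}I_k&G_1\\0&G_0\end{smallmatrix}\right)$.

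\begin{proposition}
  \label{prop_upper_bound}
  Each triorthogonal $[[n,k,2]]$ code satisfies $n\ge 3k$.
\end{proposition}
\begin{proof}
  We may delete zero columns. Then $C_0$ has full support, since otherwise $C_0^\perp\setminus C_1^\perp$ contains a unit vector. Let $K$ be a finite field of characteristic $2$ with more than $n$ elements, and let $W,L\subseteq K^n$ be the $K$-spans of the even and of the odd rows, respectively. As $W$ is not a union of $n$ proper subspaces, it contains a vector $x$ without zero entries. If $x=\sum_i\lambda_ic_i$ with binary rows $c_i$, then $x\star x=\sum_i\lambda_i^2c_i\in W$. So, triorthogonality gives
  $$
    \langle x\star a,a'\rangle=0\quad\text{and}\quad\langle x\star a,x\star a'\rangle=\langle (x\star x)\star a,a'\rangle=0\qquad\text{for all }a,a'\in L.
  $$
  Thus $x\star L$ is a self-orthogonal $k$-dimensional subspace of $L^\perp$. The odd rows are orthonormal, so the scalar product is non-degenerate on the $(n-k)$-dimensional space $L^\perp$. This implies $2k\le n-k$.
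\end{proof}

\section{Cyclic codes with rate close to $\mathbf{1/2}$ and squares of large distance}
\label{sec_cyclic}

In this section we construct the classical codes, see Theorem~\ref{thm_squares}. We fix integers $b\ge 17$ and $m\ge 3b$ and set
$$
  N:=2^m-1,\qquad \ell:=\lceil\log_2 b\rceil-1,\qquad \theta:=2^{-\ell-2}.
$$
Then $\ell\ge 4$, $\ell+4\le b$, and $\tfrac14<b\theta\le\tfrac12$.

A \emph{string} is an element $w=(w_u)_{u\in\Z/m\Z}$ of $\{0,1\}^m$, so that positions are read cyclically. A bar denotes the complement of a bit or of a string. We call a position $u$ a \emph{marker} of $w$ if
$$
  (w_u,\dots,w_{u+\ell+3})=(\underbrace{\alpha,\dots,\alpha}_{\ell},\bar\alpha,\beta,\alpha,\bar\alpha)
$$
for some $\alpha,\beta\in\{0,1\}$. These $\ell+4$ positions form the \emph{window} of $u$, and $\beta=w_{u+\ell+1}$ is its \emph{label}. All probabilities refer to a uniformly random string.

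\begin{lemma}
  \label{lemma_markers}$\,$
  \begin{itemize}[noitemsep]
    \item[(1)] If $u$ is a marker, then none of $u+1,\dots,u+\ell+2$ is a marker.
    \item[(2)] Flipping the label of a marker does not change the set of markers.
    \item[(3)] A given position is a marker with probability $\theta$. For $1\le i\le b$ the positions $u$ and $u+i$ are both markers with probability at most $\theta^2$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $u$ be a marker. For $1\le i\le\ell-1$ the $\ell$ positions starting at $u+i$ include $u+\ell-1$ and $u+\ell$. For $\ell\le i\le\ell+2$ they include $u+\ell+2$ and $u+\ell+3$, since $\ell\ge 4$. In both cases they carry two different bits, which proves (1).

  Let $w'$ arise from $w$ by flipping the label of $u$. Then $u$ is a marker of both strings. Let $u'\neq u$ be a marker of one of them. Applying (1) to $u$ and to $u'$ in that string gives $u'\in\{u+\ell+3,\dots,u+m-\ell-3\}$. So, the window of $u'$ does not contain $u+\ell+1$, and $u'$ is a marker of both strings. This proves (2).

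  Exactly four of the $2^{\ell+4}$ fillings of a window yield a marker, two for each value of the first bit. So, the probability of a marker is $\theta$, also conditionally on its first bit. For $i\le\ell+2$ we can apply (1). For $\ell+3\le i\le b$ the two windows share at most the first position of the second one, and the probability equals $\theta^2$.
\end{proof}

We call a marker $u$ \emph{leading} if none of $u-b,\dots,u-1$ is a marker. Any $b$ consecutive positions contain at most one leading marker. Whether $u$ is a leading marker, and with which label, depends only on $w_{u-b},\dots,w_{u+b-1}$. With this, our statistic is
$$
  f(w):=\#\{\text{leading markers with label }1\}-\#\{\text{leading markers with label }0\}.
$$

\begin{lemma}
  \label{lemma_statistic}$\,$
  \begin{itemize}[noitemsep]
    \item[(1)] The function $f$ is invariant under cyclic shifts and satisfies $f(\bar w)=-f(w)$.
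    \item[(2)] If $w$ and $w'$ agree outside the positions $0,\dots,2b-1$, then $|f(w)-f(w')|\le 8$.
    \item[(3)] We have $\Pr[f(w)\ge 5]\ge\tfrac12-10\sqrt{b/m}$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Complementing a string preserves the markers and flips all labels, which gives (1). In (2) only the positions $u\in\{-b+1,\dots,3b-1\}$ can contribute differently to $f(w)$ and $f(w')$. Each of the two strings has at most four leading markers among them.

  For (3) let $S$ be the number of leading markers. By Lemma~\ref{lemma_markers}.(3) a given position is a leading marker with probability at least $\theta-b\theta^2$. These events are pairwise disjoint for $b$ consecutive positions. So, an interval of length $b$ contains a leading marker with probability
  $$
    \rho\ge b\theta(1-b\theta)\ge\tfrac{3}{16}.
  $$
  This event depends on fewer than $3b$ consecutive bits. Thus we can choose $M:=\lfloor m/(3b)\rfloor$ disjoint intervals for which the events are independent. The number $X\le S$ of those that contain a leading marker is binomially distributed, so that
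  \begin{equation}
    \label{ie_inverse_moment}
    \mathbb{E}\,\frac{1}{S+1}\le\mathbb{E}\,\frac{1}{X+1}=\frac{1-(1-\rho)^{M+1}}{(M+1)\rho}\le\frac{16b}{m}.
  \end{equation}

  Now we condition on the set of all markers, which determines the leading ones. By Lemma~\ref{lemma_markers}.(2) the labels are then independent and uniformly distributed, i.e.\ $f(w)$ is a sum of $S$ independent random signs. Such a sum attains any given value with probability at most $2^{-S}\binom{S}{\lfloor S/2\rfloor}\le(S+1)^{-1/2}$. At most five integers in $\{-4,\dots,4\}$ have the parity of $S$. With Jensen's inequality and (\ref{ie_inverse_moment}) we obtain
  $$
    \Pr[\,|f(w)|\le 4\,]\le 5\,\mathbb{E}\,(S+1)^{-1/2}\le 20\sqrt{b/m}.
  $$
  By (1) the distribution of $f(w)$ is symmetric, which gives (3).
\end{proof}

Next we read strings as exponents. Set $\nu(w):=\sum_{u=0}^{m-1}w_u2^u$. Then $\nu(\bar w)=N-\nu(w)$, and a cyclic shift multiplies $\nu(w)$ by $2$ modulo $N$. The non-constant strings correspond bijectively to the integers $1,\dots,N-1$.

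\begin{lemma}
  \label{lemma_exponents}
  There is a set $\cE\subseteq\Z/N\Z$ with $2\cE=\cE$ and $|\cE|\ge\left(\tfrac12-10\sqrt{b/m}-m2^{-b}\right)N$ such that
  $$
    j+j'+i\not\equiv 0\pmod N\qquad\text{for all }j,j'\in\cE\text{ and }0\le i<2^b.
  $$
\end{lemma}
\begin{proof}
  Let $\cE$ consist of the $\nu(w)$ for all strings $w$ that satisfy $f(w)\ge 5$ and do not contain $b$ cyclically consecutive ones. Both conditions are invariant under cyclic shifts, so $2\cE=\cE$. Constant strings have no markers and do not occur. A random string violates the second condition with probability at most $m2^{-b}$. So, the bound for $|\cE|$ follows from Lemma~\ref{lemma_statistic}.(3).

  Assume that $\nu(w)+\nu(w')+i\equiv 0\pmod N$ for two such strings $w,w'$ and some $0\le i<2^b$. One of the bits $w_b,\dots,w_{2b-1}$ is zero, so adding $i$ to $\nu(w)$ does not produce a carry into position $2b$. Thus $\nu(w)+i=\nu(w'')$ for a string $w''$ that agrees with $w$ outside the positions $0,\dots,2b-1$. From $\nu(w'')\equiv-\nu(w')\not\equiv 0\pmod N$ we conclude $w''=\overline{w'}$. This gives $f(w)-f(w'')=f(w)+f(w')\ge 10$, which contradicts Lemma~\ref{lemma_statistic}.(2).
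\end{proof}

\begin{theorem}
  \label{thm_squares}
  For all integers $b\ge 17$ and $m\ge 3b$ there exist binary cyclic codes $A$ and $G$ of length $N=2^m-1$ with $A\star A\subseteq G^\perp$ and
  $$
    \dim A\ge\left(\tfrac12-10\sqrt{b/m}-m2^{-b}\right)N,\qquad \one\in G,\qquad\dim G\le m2^b,\qquad d(G^\perp)>2^b.
  $$
\end{theorem}
\begin{proof}
  Let $F:=\F_{2^m}$ and index the coordinates by $x\in F^*$. Take $\cE$ from Lemma~\ref{lemma_exponents}, and let $A_F$ be the $F$-span of the vectors $(x^j)_{x\in F^*}$ with $j\in\cE$. It is cyclic and has dimension $|\cE|$. Since $2\cE=\cE$, it is invariant under componentwise squaring. So, its generator matrix in reduced row echelon form is fixed by squaring, i.e.\ it is binary. Thus $A:=A_F\cap\F_2^N$ has dimension $|\cE|$.

  Let $G$ be the dual BCH code that consists of the vectors $(\Tr P(x))_{x\in F^*}$, where $P$ runs through the polynomials over $F$ of degree less than $2^b$ and $\Tr\colon F\to\F_2$ is the trace. It contains $\one$ and has dimension at most $m2^b$. A binary vector $e$ lies in $G^\perp$ iff
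  \begin{equation}
    \label{eq_BCH}
    \sum_{x\in F^*}e_xx^i=0\qquad\text{for all }0\le i<2^b.
  \end{equation}
  The Vandermonde determinant gives $d(G^\perp)>2^b$. For $a,a'\in A$ the vector $a\star a'$ is an $F$-linear combination of vectors $(x^{j+j'})_x$ with $j,j'\in\cE$. Since $j+j'+i\not\equiv 0\pmod N$, we have $\sum_{x\in F^*}x^{j+j'+i}=0$. Hence $a\star a'$ satisfies (\ref{eq_BCH}).
\end{proof}

For fixed $0<\delta<\tfrac13$ and $b=\lceil\delta m\rceil$ we obtain binary cyclic codes of rate at least $\tfrac12-10\sqrt\delta-o(1)$ with $d(A\star A)>N^\delta$.

\section{Codes with a transversal $T$ gate and rate close to $\mathbf{1/3}$}
\label{sec_main}

In this section we turn the codes of Theorem~\ref{thm_squares} into quantum codes, see Theorem~\ref{main_thm}. Writing each word of $A$ twice gives a code that is almost triply-even, cf.\ the doubling construction in \cite{BetsumiyaMunemasa}. We add two copies of $G$ as checks and puncture an information set. This leads to length $2N-k$, which is the same relation between the classical and the quantum rate as in \cite[Theorem 2]{Wills}. The weights modulo $8$ then depend on few linear forms only, so that they can be corrected by a short appendix of coordinates.

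\begin{proposition}
  \label{prop_construction}
  Let $A,G\subseteq\F_2^N$ be codes of dimensions $k\ge 1$ and $r$ with $\one\in G$, $A\star A\subseteq G^\perp$, and $d(G^\perp)\ge d\ge 2$. Then there exists a triorthogonal $[[n,k,d]]$ code with a transversal $T$ gate and
  $$
    2N-k\le n\le 2N-k+896\,r^6d^3.
  $$
\end{proposition}
\begin{proof}
  Let $I$ be an information set of $A$, i.e.\ $|I|=k$ and $A|_I=\F_2^I$, and let $J$ be its complement. For $v=(a,g,h)$ in the external direct sum $V:=A\oplus G\oplus G$ we set
  $$
    c(v):=\big(\,a|_I\;\big|\;(a+g+h)|_I\;\big|\;(a+g)|_J\;\big|\;(a+h)|_J\,\big)\in\F_2^{2N}.
  $$
  Denote the multiset of the $2N$ coordinate forms of $c$ by $\cM$. For bits $\alpha,\gamma,\eta$ we have
  $$
    [\alpha]+[\alpha+\gamma+\eta]-[\alpha+\gamma]-[\alpha+\eta]=-2[\gamma][\eta]+4[\alpha][\gamma][\eta].
  $$
  Applying this on $I$ gives
  \begin{align}
    \wt_{\cM}(v)&=\wt(a+g)+\wt(a+h)-2\wt_I(g\star h)+4\wt_I(a\star g\star h)\notag\\
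    &=2\wt(a)-2\wt(a\star g)-2\wt(a\star h)+4\wt_I(a\star g\star h)\notag\\
    &\qquad+\wt(g)+\wt(h)-2\wt_I(g\star h).\label{eq_weight_V}
  \end{align}

  First we show that (\ref{eq_weight_V}) modulo $8$ is invariant under a large subspace. By assumption $\wt(a\star a'\star g)$ is even for all $a,a'\in A$ and $g\in G$. In other words, the restriction of $A$ to the support of $g$ is self-orthogonal. So, the $a\in A$ with $\wt(a\star g)\equiv 0\pmod 4$ form a subcode of codimension at most one. Let $g_1,\dots,g_r$ be a basis of $G$, and let $A_0$ consist of all $a_0\in A$ such that
  \begin{itemize}[noitemsep]
    \item $\wt(a_0\star g_i)\equiv 0\pmod 4$ for all $i$,
    \item $\wt(a_0\star g_i\star g_j)$ is even for all $i<j$, and
    \item $\wt_I(a_0\star g_i\star g_j)$ is even for all $i\le j$.
  \end{itemize}
  This is a subcode of codimension at most $r+\binom r2+\binom{r+1}2=r^2+r$. Let $a_0\in A_0$ and $g,h\in G$. By (\ref{eq_weight_expansion}) we have $\wt(a_0\star g)\equiv 0\pmod 4$, and by bilinearity $\wt_I(a_0\star g\star h)$ is even. For each $a\in A$ we conclude
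  \begin{align*}
    \wt((a+a_0)\star g)&=\wt(a\star g)+\wt(a_0\star g)-2\wt(a\star a_0\star g)\equiv\wt(a\star g)\pmod 4,\\
    \wt_I((a+a_0)\star g\star h)&\equiv\wt_I(a\star g\star h)\pmod 2.
  \end{align*}
  The case $g=\one$ of the first line gives $\wt(a+a_0)\equiv\wt(a)\pmod 4$. So, (\ref{eq_weight_V}) modulo $8$ is invariant under $V_0:=A_0\oplus 0\oplus 0$, which has codimension at most $r^2+3r\le 4r^2$ in $V$. Lemma~\ref{lemma_reduction} yields linear forms $\varphi_1,\dots,\varphi_z$ on $V$, not necessarily distinct, with $z\le 448r^6$ and
  \begin{equation}
    \label{eq_correction}
    \wt(c(v))\equiv\sum_{i=1}^z[\varphi_i(v)]\pmod 8\qquad\text{for all }v\in V.
  \end{equation}

  Now set $t:=\lfloor\log_2 d\rfloor$, so that $2^{t+1}>d$ and $2^{3t+1}\le 2d^3$, and define the linear code
  $$
    C:=\left\{\big(c(v)\,\big|\,P_1^*\,\big|\cdots\big|\,P_z^*\big)\,:\,v\in V,\ P_i\in\RM(t,3t+1),\ P_i(0)=\varphi_i(v)\text{ for all }i\right\}.
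  $$
  By Lemma~\ref{lemma_RM}.(1) and (\ref{eq_correction}) it is triply-even. Its first $k$ coordinates carry $a|_I$ and attain all values. So, Lemma~\ref{lemma_puncturing} gives a triorthogonal code with a transversal $T$ gate, $k$ logical qubits, and length $n=2N-k+z\left(2^{3t+1}-1\right)$, which lies in the stated range.

  It remains to show $d(C_0^\perp)\ge d$ for the shortened code $C_0$ of Lemma~\ref{lemma_puncturing}. Let $e\in C_0^\perp$ with $\wt(e)\le d-1$. The words with $v=0$ and just one non-zero $P_i$ belong to $C_0$. So, by Lemma~\ref{lemma_RM}.(2) the vector $e$ vanishes on each of the $z$ appended blocks. Write its remaining part as $(e_1\,|\,e_2\,|\,e_3)\in\F_2^I\times\F_2^J\times\F_2^J$. The words with $v=(0,g,0)$ also belong to $C_0$, which gives $\langle e_1,g|_I\rangle+\langle e_2,g|_J\rangle=0$ for all $g\in G$. Thus $(e_1\,|\,e_2)$ is a word of $G^\perp$ of weight less than $d$, i.e.\ it is zero. The words with $v=(0,0,h)$ give $(e_1\,|\,e_3)=0$ in the same way. Hence $e=0$.
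\end{proof}

\begin{theorem}
  \label{main_thm}
  Let $0<R<\tfrac13$ and $\delta:=(1-3R)^2/729$. For every sufficiently large $m$ there exists a triorthogonal $[[n,k,d]]$ code with a transversal $T$ gate and
  $$
    2^m\le n\le 2^{m+2},\qquad k\ge Rn,\qquad d\ge n^{\delta}.
  $$
  It can be constructed in time polynomial in $n$. Conversely, no triorthogonal code of distance at least two has a rate larger than $\tfrac13$.
\end{theorem}
\begin{proof}
  Set $\varepsilon:=\tfrac13-R$, so that $\sqrt\delta=\varepsilon/9$ and $\delta<\tfrac1{729}$, and set $b:=\lceil\delta(m+2)\rceil$. For large $m$ we have $b\ge 17$ and $m\ge 3b$. Theorem~\ref{thm_squares} gives codes $A$ and $G$ of length $N=2^m-1$ with
  $$
    k:=\dim A\ge\left(\tfrac12-\eta\right)N,\qquad \eta=\tfrac{10}{9}\varepsilon+o(1)<\tfrac12.
  $$
  We apply Proposition~\ref{prop_construction} with $d=2^b$ and $r\le m2^b$. Since $9\delta<1$, we have $896r^6d^3\le 896m^62^{9b}=o(N)$, so that $n=2N-k+o(N)$. The code $A$ is self-orthogonal because $\one\in G$. So $k\le N/2$, and $2^m\le n\le 2^{m+2}$ for large $m$. This gives $d\ge 2^{\delta(m+2)}\ge n^\delta$. For the rate we compute
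  $$
    \frac kn\ge\frac{1-2\eta}{3+2\eta}-o(1)\ge\frac13-\frac{8\eta}{9}-o(1)=\frac13-\frac{80}{81}\varepsilon-o(1),
  $$
  which exceeds $R$ for large $m$. The set $\cE$ is found by running through the $2^m$ strings, and all further steps consist of linear algebra and the computation of polynomially many weights. The last statement is Proposition~\ref{prop_upper_bound}.
\end{proof}

For distillation we use the standard model \cite{BravyiHaah}: Clifford operations are ideal, and each input $T$ state independently suffers a $Z$ error with probability $p$. The protocol for a triorthogonal $[[n,k,d]]$ code accepts if the error pattern has trivial syndrome. An accepted output can only be faulty if at least $d$ inputs were faulty.

\begin{corollary}
  \label{cor_distillation}
  For each $\varepsilon>0$ there is a $c>0$ such that, for all sufficiently small $p$, one can distill $T$ states with error probability at most $\exp(-p^{-c})$ using on average at most $3+\varepsilon$ input states per output state.
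\end{corollary}
\begin{proof}
  Choose $0<R<\tfrac13$ and $0<\eta\le\tfrac14$ with $R(1-\eta)\ge 1/(3+\varepsilon)$. For small $p$ Theorem~\ref{main_thm} provides a code with $\eta/(8p)\le n\le\eta/p$. The protocol accepts with probability at least $1-np\ge 1-\eta$, which gives the stated number of inputs. Conditioned on acceptance, the output is faulty with probability at most $\binom nd p^d/(1-\eta)\le\eta^d/(1-\eta)\le e^{-d}$. Finally, $d\ge(\eta/(8p))^\delta\ge p^{-\delta/2}$ for small $p$.
\end{proof}

With the distance bound from \cite{Wills} the same argument only reaches errors of the form $\exp\big(-2^{O(\sqrt{\log(1/p)})}\big)$. We remark that the codes of Theorem~\ref{main_thm} also have a transversal $CCZ$ gate across three blocks, since triple products in $C$ have even weight.

We have not tried to optimize the constant $729$. Our exponent $\delta$ tends to zero as $R$ approaches $\tfrac13$, and we do not know whether this is necessary. In particular, it remains open whether rates close to $\tfrac13$ are compatible with linear distance.

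\end{document}
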